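\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Proposition}{Proposition}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Med}{Med}

\title{A short proof of the subgaussian bound for the Stahel-Donoho median of means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Depersin and Lecu\'e for the Stahel-Donoho median of means under adversarial contamination and heavy-tailed data. One inequality on the empirical mass of half-spaces controls, by counting, the median and the median absolute deviation in every direction. We prove this inequality at the sharp rate and with an explicit constant, by reading the coordinates of a maximizer in random order and applying Cauchy-Schwarz to two martingales. No covering number, packing bound or entropy integral is needed: the only results quoted are Sauer's lemma for half-spaces and the bounded differences inequality. The theorem is recovered under the same assumptions, with a slightly better error bound and confidence.
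\end{abstract}

\section{Introduction}
The benchmark for estimating a mean vector $\mu\in\bR^d$ is the average of $N$ independent Gaussian vectors with covariance $\Sigma$. With probability at least $1-e^{-u}$, its error in the norm $\norm{\Sigma^{-1/2}\cdot}_2$ is at most of order
\begin{equation}\label{eq:rate}
\sqrt{\frac dN}+\sqrt{\frac uN}.
\end{equation}
Robust statistics asks for the same rate when $\Sigma$ is unknown, the tails are heavy and part of the sample has been tampered with.

\begin{Assumption}[Contaminated sample]\label{ass:model}
The vectors $\tilde X_1,\ldots,\tilde X_N$ are independent, with mean $\mu$ and invertible covariance $\Sigma$. An adversary who sees them replaces at most $|\cO|$ of them by arbitrary vectors. We observe the resulting sample $X_1,\ldots,X_N$.
\end{Assumption}

Depersin and Lecu\'e \cite{DL} attack this problem by applying the outlyingness of Stahel \cite{Stahel} and Donoho \cite{Donoho} to block averages. Let $K$ divide $N$, cut the sample into $K$ blocks of equal size, and let $\bar X_1,\ldots,\bar X_K$ be the block averages. Their estimator $\hat\mu_K$ is any minimizer of
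\[
SDO_K:\nu\in\bR^d\to\sup_{\norm w_2=1}\frac{|\inr{\nu,w}-\Med(\inr{\bar X_k,w})|}{\Med\big(|\inr{\bar X_k,w}-\Med(\inr{\bar X_k,w})|\big)}.
\]
The denominator is the median absolute deviation (MAD) in the direction $w$.

The earlier theory of such estimators concerns breakdown, bias and asymptotics \cite{MY,AY,Zuo,ZCH}. The general theorem of \cite{DL} (Theorem~5 there; we use the numbering of the January 2021 version) gives a non-asymptotic rate. The Gaussian and heavy-tailed bounds of that paper (its Theorems 1, 2 and 4) are deduced from it. The Gaussian bound was later used in \cite{MS}. The theorem needs a non-degeneracy assumption, and by \cite{CC} no estimator attains \eqref{eq:rate} under second moments alone.

The proof in \cite{DL} has two layers. The upper one treats the MAD and the median in separate propositions, each with its own empirical process and its own handling of the outliers, and follows the order statistics of the projected data. The lower one, which is quoted, is the Vapnik-Chervonenkis (VC) inequality without logarithmic factor. It is responsible for the term $\sqrt{d/N}$. Its usual proof combines chaining with the covering estimates of Dudley \cite{Dudley} or Haussler \cite{Haussler}.

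We shorten both layers. The upper one becomes a deterministic count on a single event (Proposition~\ref{prop:count}). The lower one becomes one application of the Cauchy-Schwarz inequality to two finite martingales (Proposition~\ref{prop:signs}). A reader who grants the VC inequality, as \cite{DL} does, needs only Section~\ref{sub:count} and the first proof of Section~\ref{sub:stat}.

Several ingredients are borrowed. Bounding the MAD by quartiles and comparing $SDO_K(\hat\mu_K)$ with $SDO_K(\mu)$ both come from \cite{DL}. Working on one event for all half-spaces is standard for Tukey's median \cite{CGR}. Haussler, Kearns and Schapire \cite{HKS} bounded prediction errors by information gains, and the total gain by Sauer's lemma. Revealing random coordinates is the pinning technique of \cite{Montanari,RT}, and inequality \eqref{eq:beta} is the familiar bound of a bias by an information, as in \cite{RZ}. Information-theoretic forms of chaining appear in \cite{AAV} and, for VC classes, in \cite{HGKS}. Bayesian proofs of bounds on suprema are given in \cite{Zadik,LZ}. Zou \cite{Zou} uses conditional means of the maximizer, along a dyadic sequence of approximating classes. Our argument can be seen as chaining along a filtration, with no approximating class to construct. We have not found it in the literature.

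Section~\ref{sec:gauss} states the Gaussian bound. Section~\ref{sec:L2} contains the main result, Theorem~\ref{thm:main}, and its heavy-tailed consequences. Section~\ref{sec:half} states the inequality on half-spaces. After the conclusion in Section~\ref{sec:conclusion}, all proofs are gathered in Section~\ref{sec:proofs}.

\paragraph{Notations.} The unit sphere is $\cS_2^{d-1}$, the standard Gaussian cdf is $\Phi$, and $[n]=\{1,\ldots,n\}$. Half-spaces are affine, and may be open or closed. The median $\Med$ may be the lower one, the upper one or their midpoint. For $u>0$ we set
\begin{equation}\label{eq:delta}
\delta_K=4\pi\sqrt{\frac{d+1}{K}}+\sqrt{\frac{u}{2K}}+\frac{|\cO|}{K}.
\end{equation}

\section{The Gaussian case}\label{sec:gauss}
For Gaussian data one takes $K=N$, so that $\hat\mu_N$ is the classical Stahel-Donoho median.

\begin{Theorem}\label{thm:gauss}
Grant Assumption~\ref{ass:model} with Gaussian $\tilde X_i$'s, and let $u>0$ be such that $\delta_N\leq1/32$. With probability at least $1-e^{-u}$,
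\[
\norm{\Sigma^{-1/2}(\hat\mu_N-\mu)}_2\leq2\sqrt{2\pi}\,(1+c\,\delta_N)\,\delta_N,
\]
where $c$ is an absolute constant.
\end{Theorem}

This is Theorem~1 of \cite{DL}, up to the numerical factor. The factor printed there in front of $|\cO|/N$ is close to $2$ for small contamination, but it cannot be smaller than $\sqrt{2\pi}$. Indeed, for $d=1$ and $\Sigma=1$ the estimator is the sample median. If the $\eta N$ smallest points are moved far to the right, its error tends to $\Phi^{-1}(1/2+\eta)\geq\sqrt{2\pi}\,\eta$ as $N\to\infty$.

\section{The $L_2$ case}\label{sec:L2}
Consider the normalized block averages
\[
Y_k=\sqrt{N/K}\;\Sigma^{-1/2}(\bar X_k-\mu),\qquad k\in[K],
\]
and let $\tilde Y_k$ be the same vectors computed from the $\tilde X_i$'s. Let $P$ be the average of the laws of $\tilde Y_1,\ldots,\tilde Y_K$. For $v\in\cS_2^{d-1}$, $r\in\bR$ and $0<p<1$, put
\[
H_v(r)=P\{x:\inr{x,v}\geq r\}\quad\text{and}\quad W_v(p)=\max\{r:H_v(r)\geq p\}.
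\]
In \cite{DL} these functions are defined from the first block and then used for all blocks. The two definitions agree when the blocks have the same law, and ours also covers the case where they do not. The next condition is Assumption~3 of \cite{DL}.

\begin{Assumption}[Separated quartiles]\label{ass:quant}
For some $0<\eps<1/8$, some $0<\varphi_l\leq\varphi_u$ and every $v\in\cS_2^{d-1}$,
\begin{align*}
\max\big(W_v(\tfrac14-2\eps)-W_v(\tfrac12+2\eps),\ W_v(\tfrac12-2\eps)-W_v(\tfrac34+2\eps)\big)&\leq\varphi_u,\\
\min\big(W_v(\tfrac14+2\eps)-W_v(\tfrac12-2\eps),\ W_v(\tfrac12+2\eps)-W_v(\tfrac34-2\eps)\big)&\geq\varphi_l.
\end{align*}
\end{Assumption}

\subsection{A deterministic property of the median and the MAD, and the main bound}
Let $P_K$ be the empirical measure of $Y_1,\ldots,Y_K$, and write
\[
m(v)=\Med(\inr{Y_k,v}),\qquad s(v)=\Med\big(|\inr{Y_k,v}-m(v)|\big).
\]

\begin{Proposition}\label{prop:count}
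Grant Assumption~\ref{ass:quant}, and let $\delta$ and $r^*$ satisfy
\begin{equation}\label{eq:cond}
\delta<2\eps\qquad\text{and}\qquad\delta+\sup_{\norm v_2=1}H_v(r^*)<\frac12.
\end{equation}
If $|P_K(C)-P(C)|\leq\delta$ for every half-space $C$, then for all $v\in\cS_2^{d-1}$,
\[
|m(v)|\leq r^*\qquad\text{and}\qquad\varphi_l\leq s(v)\leq\varphi_u.
\]
\end{Proposition}

\begin{Theorem}[Main theorem]\label{thm:main}
Grant Assumptions~\ref{ass:model} and~\ref{ass:quant}. Let $u>0$ and $r^*$ be such that \eqref{eq:cond} holds with $\delta=\delta_K$. With probability at least $1-e^{-u}$,
\[
\norm{\Sigma^{-1/2}(\hat\mu_K-\mu)}_2\leq\Big(1+\frac{\varphi_u}{\varphi_l}\Big)\sqrt{\frac KN}\;r^*.
\]
\end{Theorem}

This contains Theorem~5 of \cite{DL}, which has the factor $2\varphi_u/\varphi_l$ and the confidence $1-2e^{-u}$. The first condition in \eqref{eq:cond} follows from the size conditions of that theorem, here with explicit constants:
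\begin{equation}\label{eq:size}
|\cO|\leq\eps K,\qquad K\geq128\pi^2\eps^{-2}d,\qquad u<\eps^2K/2.
\end{equation}
The second is the condition imposed on $r^*$ in \cite{DL}. It is written there with $C_0(\sqrt{(d+1)/K}+\sqrt{u/K})$ in place of the first two terms of \eqref{eq:delta}, where $C_0$ is an unspecified constant for which the VC inequality holds. Proposition~\ref{prop:half} below shows that $C_0=4\pi$ is valid for half-spaces, and the proof of Theorem~\ref{thm:main} works word for word with any other valid $C_0$.

The proof uses no moments. As in \cite{DL}, the theorem therefore also applies when $\mu$ and $\Sigma$ are only location and scatter parameters.

\subsection{The general $L_2$ case}
Second moments allow the choice $r^*=2$, which gives Theorem~2 of \cite{DL}.

\begin{Theorem}\label{thm:L2}
Grant Assumptions~\ref{ass:model} and~\ref{ass:quant}, with $|\cO|\leq\eps K$ and $K\geq128\pi^2\eps^{-2}d$. With probability at least $1-\exp(-\eps^2K/4)$,
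\[
\norm{\Sigma^{-1/2}(\hat\mu_K-\mu)}_2\leq2\Big(1+\frac{\varphi_u}{\varphi_l}\Big)\sqrt{\frac KN}.
\]
\end{Theorem}

\subsection{The $L_2$ case when the $H_v$'s decrease linearly near $0$}
The next condition is Assumption~4 of \cite{DL}, with the constants renamed.

\begin{Assumption}\label{ass:reg}
For some positive $c_0,c_1,c_2$ and every $v\in\cS_2^{d-1}$, one has $H_v(r)\leq1/2-c_2r$ whenever $c_1\sqrt{(d+1)/K}\leq r\leq c_0$.
\end{Assumption}

\begin{Theorem}\label{thm:reg}
Grant Assumptions~\ref{ass:model}, \ref{ass:quant} and~\ref{ass:reg}, and put $\kappa=\max(c_1,2/c_2)$. Let $u>0$ be such that $\delta_K<\min(2\eps,c_0/\kappa)$. With probability at least $1-e^{-u}$,
\[
\norm{\Sigma^{-1/2}(\hat\mu_K-\mu)}_2\leq\kappa\Big(1+\frac{\varphi_u}{\varphi_l}\Big)\left(4\pi\sqrt{\frac{d+1}N}+\sqrt{\frac u{2N}}+\frac{|\cO|}{\sqrt{NK}}\right).
\]
\end{Theorem}

The condition on $\delta_K$ holds when $|\cO|\leq c\eps K$ and $\max(d,u)\leq c\eps^2K$, for a small enough $c$ depending only on $c_0,c_1,c_2$. This is Theorem~4 of \cite{DL}.

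\section{Study of the empirical mass of half-spaces}\label{sec:half}
The only probabilistic input of Theorem~\ref{thm:main} is the following inequality.

\begin{Proposition}\label{prop:half}
Let $\tilde Y_1,\ldots,\tilde Y_K$ be independent random vectors in $\bR^d$, let $\tilde P_K$ be their empirical measure and let $P=\bE\tilde P_K$. For all $u>0$, with probability at least $1-e^{-u}$, every half-space $C$ satisfies
\[
|\tilde P_K(C)-P(C)|\leq4\pi\sqrt{\frac{d+1}K}+\sqrt{\frac u{2K}}.
\]
\end{Proposition}

We deduce it from a statement about the discrete cube.

\begin{Proposition}\label{prop:signs}
Let $D\geq1$ be an integer and let $A\subset\{0,1\}^n$ be nonempty. Suppose that, for each $j\in[n]$, the restriction of $A$ to any $j$ coordinates has at most $\binom{D+j}{j}$ elements. If $\xi$ is uniform on $\{-1,1\}^n$, then
\[
\bE\max_{a\in A}\inr{\xi,a}\leq2\pi\sqrt{nD}.
\]
\end{Proposition}

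The idea is to read the coordinates of the maximizer in random order. Few words can be read, so little is learnt about $\xi$. For the same reason most coordinates are predictable from the earlier ones, so the maximizer itself is learnt quickly. These two facts limit the correlation between $\xi$ and the maximizer.

\section{Conclusion}\label{sec:conclusion}
The bound on the Stahel-Donoho median of means follows from a count on the real line and an inequality between two martingales. Proposition~\ref{prop:count} and inequality \eqref{eq:iso} below also give the two-sided estimates on the MAD and on $SDO_K$ that \cite{DL} uses for the adaptive choice of $K$ and for covariance estimation. We have not revisited these two applications, and we have not tried to optimize the constant $4\pi$.

\section{Proofs}\label{sec:proofs}
Two classical results are quoted.

\emph{Sauer's lemma} \cite{Sauer}. Closed half-spaces of $\bR^d$ have VC dimension $D=d+1$, so they cut at most $\sum_{i\leq D}\binom ji$ subsets out of any $j$ points. This sum is at most $\sum_i\binom ji\binom D{D-i}=\binom{D+j}j$.

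\emph{Bounded differences} \cite{McDiarmid}. If $Z$ is a function of $K$ independent variables, and changing one of them changes $Z$ by at most $1/K$, then $\bP[Z>\bE Z+\sqrt{u/(2K)}]\leq e^{-u}$.

\subsection{Proof of Proposition~\ref{prop:count}: the median and the MAD}\label{sub:count}
An interval that contains more than half of a list of numbers contains their median, because it contains a number at least as large as the median and one at least as small. We use nothing else about medians.

Fix $v$ and write $y_k=\inr{Y_k,v}$, $m=m(v)$ and $W=W_v$. By \eqref{eq:cond} for $v$ and for $-v$, more than half of the $y_k$'s are below $r^*$ and more than half are above $-r^*$. Hence $|m|\leq r^*$.

By the definition of $W$, we have $P\{\inr{x,v}\geq W(q)\}\geq q$ and $P\{\inr{x,v}\leq W(q)\}\geq1-q$ for all $0<q<1$, even if $P$ has atoms. Since $\delta<2\eps$, it follows that for $p\in\{1/4,1/2,3/4\}$,
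\begin{equation}\label{eq:count}
\#\{k:y_k\geq W(p+2\eps)\}>pK,\qquad\#\{k:y_k\leq W(p-2\eps)\}>(1-p)K.
\end{equation}
The case $p=1/2$ gives $W(\frac12+2\eps)\leq m\leq W(\frac12-2\eps)$. Assumption~\ref{ass:quant} then yields
\[
W(\tfrac14\pm2\eps)\in[m+\varphi_l,m+\varphi_u],\qquad W(\tfrac34\pm2\eps)\in[m-\varphi_u,m-\varphi_l].
\]
Now apply \eqref{eq:count} with $p=1/4$ and $p=3/4$. Each of the incompatible conditions $y_k\geq m+\varphi_l$ and $y_k\leq m-\varphi_l$ holds for more than $K/4$ indices, so $s(v)\geq\varphi_l$. Each of the conditions $y_k>m+\varphi_u$ and $y_k<m-\varphi_u$ holds for fewer than $K/4$ indices, so $s(v)\leq\varphi_u$.\qed

\subsection{Proof of Propositions~\ref{prop:signs} and~\ref{prop:half}: half-spaces}
\paragraph{Proof of Proposition~\ref{prop:signs}.}
Let $a=(a(i))_{i\in[n]}$ maximize $\inr{\xi,\cdot}$ over $A$, with ties broken by a fixed rule. Let $\tau$ be a uniform permutation of $[n]$, independent of $\xi$. For $0\leq j\leq n$, let $\cF_j$ be generated by $\tau$ and $a(\tau(1)),\ldots,a(\tau(j))$, and consider the martingales
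\[
\alpha_j=\bE[a\mid\cF_j],\qquad\beta_j=\bE[\xi\mid\cF_j].
\]
Note that $\alpha_n=a$ and $\beta_0=0$. Concretely, let $E_j$ be the set of sign vectors whose maximizer agrees with $a$ at $\tau(1),\ldots,\tau(j)$. Then $\alpha_j$ is the average of the maximizers over $E_j$, and $\beta_j$ is the average of $E_j$. Put
\[
Q_j=2^{-n}|E_j|,\qquad h_j=\bE\log\frac{Q_{j-1}}{Q_j},\qquad\ell_j=\log\Big(1+\frac Dj\Big).
\]

\emph{Few words can be read.} Given $\tau$, the expectation of $1/Q_j$ is the number of possible values of $(a(\tau(1)),\ldots,a(\tau(j)))$. This number is at most $\binom{D+j}j=\exp(\ell_1+\cdots+\ell_j)$. By Jensen's inequality,
\begin{equation}\label{eq:h}
h_1+\cdots+h_j=\bE\log(1/Q_j)\leq\ell_1+\cdots+\ell_j.
\end{equation}

\emph{The signs are learnt slowly.} By Jensen's inequality on $E_j$ and $\cosh t\leq e^{t^2/2}$,
\[
e^{\norm{\beta_j}_2^2}\leq\frac1{|E_j|}\sum_{x\in E_j}e^{\inr{\beta_j,x}}\leq\frac1{Q_j}\prod_{i=1}^n\cosh\beta_j(i)\leq\frac{e^{\norm{\beta_j}_2^2/2}}{Q_j}.
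\]
Thus $\norm{\beta_j}_2^2\leq2\log(1/Q_j)$. Martingale increments are orthogonal, so \eqref{eq:h} gives
\begin{equation}\label{eq:beta}
\sum_{i\leq j}\bE\norm{\beta_i-\beta_{i-1}}_2^2=\bE\norm{\beta_j}_2^2\leq2(\ell_1+\cdots+\ell_j).
\end{equation}

\emph{The maximizer is learnt quickly.} Given $\cF_{j-1}$, the bit $b=a(\tau(j))$ is a Bernoulli variable with mean $p=\alpha_{j-1}(\tau(j))$, and $Q_j/Q_{j-1}=1-|b-p|$. Since $\log(1/t)\geq1-t$,
\[
h_j\geq\bE|b-p|=2\,\bE\,p(1-p)=2\,\bE(b-p)^2.
\]
The vector $a-\alpha_{j-1}$ depends only on $\xi$ and $\tau(1),\ldots,\tau(j-1)$, and it vanishes at these $j-1$ coordinates. Given these variables, $\tau(j)$ is uniform among the other coordinates. Hence $\bE\norm{a-\alpha_{j-1}}_2^2=(n-j+1)\,\bE(b-p)^2$, and
\begin{equation}\label{eq:alpha}
\sum_{i\geq j}\bE\norm{\alpha_i-\alpha_{i-1}}_2^2=\bE\norm{a-\alpha_{j-1}}_2^2\leq\frac n2\,h_j.
\end{equation}

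\emph{Cauchy-Schwarz.} Let $S=\sum_{j\leq n}\ell_j/\sqrt j$. The weights $1/\sqrt j$ decrease, so summation by parts turns \eqref{eq:h} and \eqref{eq:beta} into
\[
\sum_j\frac{h_j}{\sqrt j}\leq S\qquad\text{and}\qquad\sum_i\frac1{\sqrt i}\,\bE\norm{\beta_i-\beta_{i-1}}_2^2\leq2S.
\]
Since $\sqrt i\leq\sum_{j\leq i}1/\sqrt j$, inequality \eqref{eq:alpha} gives
\[
\sum_i\sqrt i\;\bE\norm{\alpha_i-\alpha_{i-1}}_2^2\leq\frac n2\sum_j\frac{h_j}{\sqrt j}\leq\frac{nS}2.
\]
By orthogonality of the increments and the Cauchy-Schwarz inequality,
\[
\bE\inr{\xi,a}=\bE\inr{\beta_n,\alpha_n}=\sum_i\bE\inr{\beta_i-\beta_{i-1},\alpha_i-\alpha_{i-1}}\leq\sqrt{2S\cdot\frac{nS}2}=S\sqrt n.
\]
Finally, the terms of $S$ decrease, so
\[
S\leq\int_0^\infty\log\Big(1+\frac Dx\Big)\frac{dx}{\sqrt x}=2\sqrt D\int_0^\infty\log(1+t^{-2})\,dt=2\pi\sqrt D.
\]
\qed

\paragraph{Proof of Proposition~\ref{prop:half}.}
Let $Z=\sup_C(\tilde P_K(C)-P(C))$, where $C$ ranges over all half-spaces. This family is stable under complement, so $Z=\sup_C|\tilde P_K(C)-P(C)|$. The indicator of any half-space is a pointwise limit of indicators of closed half-spaces with rational coefficients. We may thus restrict the supremum to this countable family, and $Z$ is measurable.

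Let $(\tilde Y_k')$ be an independent copy of $(\tilde Y_k)$, and let $\xi$ be uniform on $\{-1,1\}^K$ and independent of both. Exchanging $\tilde Y_k$ and $\tilde Y'_k$ when $\xi_k=-1$ preserves their joint law, so
\[
K\,\bE Z\leq\bE\sup_C\sum_k\big(1_C(\tilde Y_k)-1_C(\tilde Y_k')\big)\leq2\,\bE\sup_C\sum_k\xi_k1_C(\tilde Y_k).
\]
Given the $\tilde Y_k$'s, Sauer's lemma allows us to apply Proposition~\ref{prop:signs} to the set of vectors $(1_C(\tilde Y_k))_{k\in[K]}$, with $n=K$ and $D=d+1$. Hence $\bE Z\leq4\pi\sqrt{(d+1)/K}$, and the bounded differences inequality concludes the proof.\qed

\subsection{Proof of the statistical bounds}\label{sub:stat}
\paragraph{Proof of Theorem~\ref{thm:main}.}
We have $Y_k=\tilde Y_k$ for all but at most $|\cO|$ indices. On the event of Proposition~\ref{prop:half}, therefore, $|P_K(C)-P(C)|\leq\delta_K$ for every half-space $C$, and Proposition~\ref{prop:count} applies.

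For $\nu\in\bR^d$, let $z=\sqrt{N/K}\,\Sigma^{-1/2}(\nu-\mu)$. The change of direction $v=\Sigma^{1/2}w/\norm{\Sigma^{1/2}w}_2$ shows that $SDO_K(\nu)=\sup_{\norm v_2=1}|\inr{z,v}-m(v)|/s(v)$. Taking $v$ in the direction of $z$ for the lower bound, we get
\begin{equation}\label{eq:iso}
\frac{\norm z_2-r^*}{\varphi_u}\leq SDO_K(\nu)\leq\frac{\norm z_2+r^*}{\varphi_l}.
\end{equation}
In particular the convex function $SDO_K$ is finite and coercive, so it has a minimizer. Any minimizer $\nu$ satisfies $SDO_K(\nu)\leq SDO_K(\mu)\leq r^*/\varphi_l$, and hence $\norm z_2\leq(1+\varphi_u/\varphi_l)r^*$.\qed

\paragraph{Proof of Theorem~\ref{thm:gauss}.}
Here $K=N$, $H_v=1-\Phi$ and $W_v(p)=\Phi^{-1}(1-p)$. Assumption~\ref{ass:quant} holds with $\eps=\delta_N\leq1/32$ and
\[
\varphi_u=\Phi^{-1}(\tfrac34+2\eps)+\Phi^{-1}(\tfrac12+2\eps),\qquad\varphi_l=\Phi^{-1}(\tfrac34-2\eps)-\Phi^{-1}(\tfrac12+2\eps).
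\]
Note that $\varphi_l\geq\Phi^{-1}(11/16)-\Phi^{-1}(9/16)>0$. The function $\Phi^{-1}$ is smooth on $[1/2,13/16]$, and it vanishes at $1/2$ with derivative $\sqrt{2\pi}$. So, for an absolute constant $c'$, we have $\varphi_u/\varphi_l\leq1+c'\delta_N$ and $\Phi^{-1}(1/2+\delta_N)<r^*:=\sqrt{2\pi}(1+c'\delta_N)\delta_N$. Then \eqref{eq:cond} holds and Theorem~\ref{thm:main} applies.\qed

\paragraph{Proof of Theorem~\ref{thm:L2}.}
For $u=\eps^2K/4$, condition \eqref{eq:size} holds, so $\delta_K<2\eps<1/4$. Each $\inr{\tilde Y_k,v}$ is centered with variance one, so $H_v(2)\leq1/4$ by Chebyshev's inequality. Apply Theorem~\ref{thm:main} with $r^*=2$.\qed

\paragraph{Proof of Theorem~\ref{thm:reg}.}
The number $r^*=\kappa\delta_K$ lies in $[c_1\sqrt{(d+1)/K},c_0]$, so $H_v(r^*)\leq1/2-2\delta_K$ for all $v$. Then \eqref{eq:cond} holds and Theorem~\ref{thm:main} applies.\qed

\end{document}
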